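\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tG}{{}^t\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Fixed point sets in Hilbert schemes via the diagonal]{Cohomology of fixed point sets of branching involutions in Hilbert schemes via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau$ be an involution of a smooth quasi-projective complex surface $S$ whose fixed point set is a curve. A theorem of Baird expresses the mixed Hodge polynomial of $(S^{[n]})^\tau$ through those of $S/\tau$ and $S^\tau$. We give a short proof that rests on dimension counts and the composition of correspondences. It uses no perverse sheaves, mixed Hodge modules or torus actions, and no intersection number has to be computed. The G\"ottsche-Soergel formula is recovered as a special case.
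\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth quasi-projective surface over $\C$. Following \cite{Ba}, we call an involution $\tau$ of $S$ \emph{branching} if $C:=S^\tau$ has pure dimension one. We allow $C$ to be empty and $S$ to be disconnected. Anti-symplectic involutions are the motivating examples. Write $B:=S/\tau$, and let $(S^{[n]})^\tau$ be the variety of $\tau$-invariant subschemes of $S$ of length $n$.

For a variety $M$, set $h_{i,j,k}(M):=\dim Gr_F^iGr^W_{i+j}H^k(M;\C)$ and
$$MH(M):=\sum_{i,j,k}h_{i,j,k}(M)\,x^iy^jt^k.$$
The purpose of this paper is to give a simpler proof of the following result of Baird (\cite{Ba} Thm.\ 1.1).

\begin{thm}\label{main}
For every branching involution $\tau$ of a smooth quasi-projective surface $S$,
$$\sum_{n=0}^\infty u^nMH((S^{[n]})^\tau)=\Phi_2(B)\,\Phi_1(C),$$
where
$$\Phi_a(M):=\prod_{i,j,k,m\geq0}\left(1-(-1)^kx^{i+m}y^{j+m}t^{k+2m}u^{a+2m}\right)^{(-1)^{k+1}h_{i,j,k}(M)}.$$
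\end{thm}

Baird follows the method that G\"ottsche-Soergel \cite{GS} used for $S^{[n]}$. He studies the fibres of the Hilbert-Chow morphism by a Bialynicki-Birula decomposition, applies the Decomposition Theorem for mixed Hodge modules, and identifies the resulting intersection complexes.

Closely related results are known for parabolic Hilbert schemes of the pair $(B,C)$, which give another description of $(S^{[n]})^\tau$ (see Gao \cite{Ga} \S3). For projective surfaces, Mochizuki \cite{Mo} found their Betti numbers from a cell decomposition of the punctual fibres and constructed a Heisenberg action. Their motives and mixed Hodge structures were determined by de Cataldo, Migliorini and Mochizuki in the appendix to \cite{dCM2}, again by way of the Decomposition Theorem.

To prove Theorem \ref{main}, we map $X:=(S^{[n]})^\tau$ to the symmetric product $Y:=B^{(n)}$. Each stratum of the image gives a correspondence $\Gamma_\alpha$ to $X$ from a product of components of $B$ and $C$. These correspondences, and the dimension count showing that they are orthogonal, are adapted from de Cataldo-Migliorini \cite{dCM1,dCM2}. Two things then remain to be shown: that each $\Gamma_\alpha$ has non-zero self-intersection, and that together they account for all the cohomology. For $S^{[n]}$, these are deduced in \cite{dCM1} from the intersection numbers and the cell decompositions of Ellingsrud-Str\o mme \cite{ES2,ES1}. In \cite{dCM2} both come from the Decomposition Theorem. In each paper a formula for the diagonal is obtained at the end.

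The simplification is to begin with the diagonal. The cycles $\Gamma_\alpha\circ\tG_\alpha$ are triangular with respect to the top dimensional components of $X\times_YX$, so the diagonal is a linear combination of them. This shows that the $\Gamma_\alpha$ account for all the cohomology. Composing the same identity with $\Gamma_\beta$ shows that the self-intersection of $\Gamma_\beta$ cannot vanish. Triangular bases of this sort are familiar from Springer theory (see \cite{CG} Ch.\ 3), but we do not know of an earlier use of this shortcut. No result of \cite{Ba}, \cite{GS} or \cite{dCM2} is assumed.

The paper is arranged as follows.

In \S\ref{sbranch}, we show that $X$ is smooth of dimension $n$ and describe the fibres of $X\to Y$.

In \S\ref{slocal}, we find the dimensions of these fibres by an induction on ideals.

In \S\ref{sdiag}, we construct the $\Gamma_\alpha$ and decompose the diagonal.

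In \S\ref{smhs}, we pass to cohomology and deduce Theorem \ref{main}.

In \S\ref{sex}, we give two examples.

Varieties are reduced and quasi-projective, but may be reducible. Cohomology groups $H^*$ and Chow groups $A_*$ have rational coefficients.

\section{Branching involutions and the Hilbert-Chow morphism}\label{sbranch}

We use two classical facts about Hilbert schemes (see \cite{N} Ch.\ 1).
\begin{itemize}
\item The scheme $S^{[n]}$ is smooth of pure dimension $2n$, its tangent space at $Z$ is $\bigoplus_p\Hom(\mathcal I_{Z,p},\mathcal O_{Z,p})$, and the Hilbert-Chow morphism $S^{[n]}\to S^{(n)}$ is projective \cite{Fo}.
\item The form $\sum dz_i\wedge dw_i$, defined on the dense open set of reduced subschemes, extends to a symplectic form on $(\C^2)^{[m]}$ \cite{Be}.
\end{itemize}

Near a point of $C$, linearizing $\tau$ gives analytic coordinates in which $\tau(z,w)=(-z,w)$. Then $(z^2,w)$ are coordinates on $B$. Thus $B$ and $C$ are smooth, and the quotient map $q:S\to B$ embeds $C$ as a closed curve in $B$. Fix $n$, and put $X:=(S^{[n]})^\tau$ and $Y:=B^{(n)}$. The next statement and its proof are as in \cite{Ba} \S3.

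\begin{prop}\label{smooth}
The variety $X$ is smooth of pure dimension $n$.
\end{prop}

\begin{proof}
The fixed locus of an involution of a smooth variety is smooth, so we need only show that $\tau$ fixes half of $T_ZS^{[n]}$ for each $Z\in X$. The summands at two points $p\neq\tau(p)$ are exchanged, so half of their sum is fixed. The summand at $p\in C$ is equivariantly isomorphic to the tangent space of some $(\C^2)^{[m]}$ at a fixed point of $(z,w)\mapsto(-z,w)$. This involution negates the symplectic form. Both of its eigenspaces are therefore isotropic, so both have dimension $m$.
\end{proof}

Let $\pi:X\to Y$ be the Hilbert-Chow morphism followed by the finite morphism $S^{(n)}\to B^{(n)}$. It is projective. Let $F^m$ be the projective variety of ideals of colength $m$ in $R:=\C[[z,w]]$, with $\tau$ acting by $(z,w)\mapsto(-z,w)$. The invariant subschemes of length $m$ supported over a point $b\in B$ are parametrized by
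$$F(m,b):=\begin{cases}(F^m)^\tau&\text{if }b\in C,\\ F^{m/2}&\text{if }b\notin C\text{ and }m\text{ is even},\\ \emptyset&\text{if }b\notin C\text{ and }m\text{ is odd}.\end{cases}$$
For distinct points $b_1,\dots,b_r$, taking unions gives a bijective morphism of projective varieties, hence a homeomorphism,
\begin{equation}\label{fibre}
F(m_1,b_1)\times\dots\times F(m_r,b_r)\longrightarrow\pi^{-1}\Big(\sum m_ib_i\Big).
\end{equation}

\section{The punctual case}\label{slocal}

Put $d_m:=\lfloor(m-1)/2\rfloor$. Part (a) of the following lemma is a weak form of Brian\c con's theorem \cite{Br}, and part (b) is obtained in \cite{Ba} \S4 from a torus action. We prove both directly, using the familiar division of $F^m$ according to initial ideals.

\begin{lem}\label{local}
Let $m\geq1$.
\begin{enumerate}
\item[(a)] $F^m$ has dimension $m-1$, and exactly one irreducible component of that dimension.
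\item[(b)] $(F^m)^\tau$ has dimension $d_m$. If $m$ is odd, it has exactly one irreducible component of that dimension.
\end{enumerate}
\end{lem}

\begin{proof}
For $I\in F^m$, let $a_k$ be the dimension of $z^k(R/I)/z^{k+1}(R/I)$. Multiplication by $z$ maps each of these quotients onto the next, so $a=(a_0\geq a_1\geq\cdots)$ is a partition of $m$. The ideals with given $a$ form a locally closed subvariety $F_a$. We claim that
\begin{equation}\label{bounds}
\dim F_a\leq a_1+a_2+a_3+\cdots,\qquad \dim F_a^\tau\leq a_2+a_4+a_6+\cdots.
\end{equation}

We use induction on $m$, starting from the trivial case $m=0$. Let $J:=(I:z)$. Multiplication by $z$ identifies $R/J$ with $z(R/I)$, so $I\mapsto J$ is a morphism $F_a\to F_{(a_1,a_2,\dots)}$. Since $I+(z)=(z,w^{a_0})$, there is a unique $f\in R/J$ such that $zf=w^{a_0}$ in $R/I$. Since $I\cap(z)=zJ$, we have
$$I=zJ+(w^{a_0}-zf).$$
So $I\mapsto f$ is an injective morphism from the fibre over $J$ to the vector space $R/J$. As $I\subseteq J$, the equation $zf=w^{a_0}$ also holds in $R/J$. Hence $f$ lies in a fixed translate of
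$$K:=\ker(z:R/J\to R/J).$$
The cokernel of this map has dimension $a_1$, so $\dim K=a_1$. Adding the inductive bound $a_2+a_3+\cdots$ for the base gives the first inequality.

If $I$ is invariant, then so is $J$, and $\tau f=-f$ by uniqueness. Now $f$ lies in a fixed translate of the $(-1)$-eigenspace $K_-$. The involution acts by $(-1)^k$ on $z^k(R/J)/z^{k+1}(R/J)$, which has dimension $a_{k+1}$. The surjection $z:(R/J)_-\to(z(R/J))_+$ therefore gives
$$\dim K_-=(a_2+a_4+\cdots)-(a_3+a_5+\cdots).$$
Adding the inductive bound $a_3+a_5+\cdots$ for the base proves (\ref{bounds}).

As $a$ is non-increasing, (\ref{bounds}) shows that $\dim F_a$ and $2\dim F_a^\tau$ are both at most $m-a_0$. This is at most $m-2$ unless $a=(1,\dots,1)$. In that case $F_a\cong\C^{m-1}$ consists of the ideals
$$(z^m,\;w-c_1z-\dots-c_{m-1}z^{m-1}),$$
and $F_a^\tau\cong\C^{d_m}$ is cut out by $c_1=c_3=\dots=0$. Both (a) and (b) follow.
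\end{proof}

For even $m$ we have $\dim F^{m/2}=m/2-1=d_m$. So whenever $F(m,b)$ is non-empty it has dimension $d_m$, and it has exactly one component of that dimension except possibly when $m$ is even and $b\in C$.

\section{Correspondences and the diagonal}\label{sdiag}

\subsection{Strata}

Set $T_m:=B$ for $m$ even and $T_m:=C$ for $m$ odd, so that $\dim T_m+2d_m=m$. A \emph{type} is an unordered list $\alpha$ of pairs $(m_1,U_1),\dots,(m_r,U_r)$, repetitions allowed, where the $m_i$ are positive integers with sum $n$ and $U_i$ is a connected component of $T_{m_i}$. When $B$ and $C$ are connected and non-empty, a type is just a partition of $n$. Fix an ordering of each type and define
$$V_\alpha:=U_1\times\dots\times U_r,\qquad d_\alpha:=\sum d_{m_i},\qquad v_\alpha:=\dim V_\alpha=n-2d_\alpha.$$
The variety $V_\alpha$ is smooth and irreducible. Let $G_\alpha$ be the group that permutes the factors belonging to equal pairs.

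The morphism $V_\alpha\to Y$, $(b_i)\mapsto\sum m_ib_i$, is finite and $G_\alpha$-invariant. Its image $\overline Y_\alpha$ is closed and irreducible of dimension $v_\alpha$. Let $V_\alpha^\circ\subseteq V_\alpha$ be the open set where the $b_i$ are distinct, and let $Y_\alpha$ be its image. Counting points in the support shows that the preimage of $Y_\alpha$ is exactly $V_\alpha^\circ$, so $Y_\alpha$ is open and dense in $\overline Y_\alpha$. The fibres of $V_\alpha^\circ\to Y_\alpha$ are the $G_\alpha$-orbits.

The $Y_\alpha$ are pairwise disjoint, so their closures are pairwise distinct. By (\ref{fibre}) and \S\ref{slocal}, they cover $\pi(X)$, and
\begin{equation}\label{fibdim}
\parbox{0.8\textwidth}{every fibre of $\pi$ over $Y_\alpha$ has dimension $d_\alpha$, and the general one has exactly one component of that dimension.}
\end{equation}

\begin{lem}\label{top}
Let $M\to T$ be a morphism to an irreducible variety. Suppose that every fibre has dimension $d$, and that the general fibre has exactly one component of dimension $d$. Then $M$ has dimension $\dim T+d$, it has exactly one component of that dimension, and this component dominates $T$.
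\end{lem}

\begin{proof}
A closed subset of $M$ has dimension at most $\dim T+d$. Equality holds if and only if its general fibre over $T$ has dimension $d$, that is, if and only if it contains the $d$-dimensional component of the general fibre of $M$. This condition holds for $M$, hence for some component of $M$. It cannot hold for two distinct components, since it would then hold for their intersection.
\end{proof}

We apply this twice, using (\ref{fibdim}). First, $V_\alpha^\circ\times_YX$ has dimension $v_\alpha+d_\alpha$ and a single component of that dimension. Let
$$\Gamma_\alpha\subseteq V_\alpha\times_YX$$
be its closure, and let $\tG_\alpha\subseteq X\times_YV_\alpha$ be the transpose. By uniqueness, $\Gamma_\alpha$ is $G_\alpha$-invariant. Its class in $A_*(V_\alpha\times_YX)$ is non-zero, because it restricts to a top dimensional component of an open subset.

Second, the part of $X\times_YX$ over $Y_\alpha$ has dimension $v_\alpha+2d_\alpha=n$ and a single component of that dimension. Its closure $\Sigma_\alpha$ maps onto $\overline Y_\alpha$. These parts cover $X\times_YX$, so $\dim X\times_YX\leq n$ and
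\begin{equation}\label{basis}
\text{the }\Sigma_\alpha\text{ form a basis of }A_n(X\times_YX).
\end{equation}

\subsection{Composition of correspondences}

We recall the standard formalism (see \cite{Fu} Remark 16.1 and Ch.\ 19, or \cite{CH} \S2). Let $U,V,W$ be smooth pure dimensional varieties that are projective over $Y$. Given $\gamma\in A_k(U\times_YV)$ and $\delta\in A_l(V\times_YW)$, intersect $\gamma\times W$ with $U\times\delta$ in $U\times V\times W$. The product is a class on $U\times_YV\times_YW$, and its pushforward is
$$\delta\circ\gamma\in A_{k+l-\dim V}(U\times_YW).$$
\begin{enumerate}
\item[(C1)] Composition is bilinear and associative, and commutes with restriction to open subsets of $Y$. Composing with the graph $[g]$ of an automorphism over $Y$ transports a cycle by that automorphism. In particular, the diagonals $\Delta$ are identities.
\item[(C2)] If $\gamma$ and $\delta$ are irreducible subvarieties and $\dim(\gamma\times_V\delta)\leq k+l-\dim V$, then the intersection product is the sum of the components of $\gamma\times_V\delta$, each with a positive multiplicity (\cite{Fu} Prop.\ 7.1 and \S8.2).
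\item[(C3)] The class $\gamma$ induces morphisms of mixed Hodge structures
$$\gamma_*:H^i(U)\to H^{i+2e}(V)(e),\qquad e=\dim V-k,$$
with $(\delta\circ\gamma)_*=\delta_*\gamma_*$ and $\Delta_*=\mathrm{id}$.
\end{enumerate}
For a subvariety $\gamma$, the map in (C3) is pullback to a resolution of $\gamma$, followed by the Gysin map of its proper projection to $V$. It respects mixed Hodge structures because pullbacks and Poincar\'e duality do \cite{PS}.

\subsection{Decomposition of the diagonal}

Put $P_\alpha:=|G_\alpha|^{-1}\sum_{g\in G_\alpha}[g]$. By invariance, $\Gamma_\alpha\circ P_\alpha=\Gamma_\alpha$ and $P_\alpha\circ\tG_\alpha=\tG_\alpha$.

\begin{lem}\label{orth}
If $\alpha\neq\beta$, then $\tG_\beta\circ\Gamma_\alpha=0$. Moreover, $\tG_\alpha\circ\Gamma_\alpha=e_\alpha P_\alpha$ for some $e_\alpha\in\Q$.
\end{lem}

\begin{proof}
The composite is a class of dimension
$$(v_\alpha+d_\alpha)+(v_\beta+d_\beta)-n=(v_\alpha+v_\beta)/2$$
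on $V_\alpha\times_YV_\beta$, which is finite over $\overline Y_\alpha\cap\overline Y_\beta$. Two distinct irreducible closed sets meet in dimension less than the average of their dimensions. So the class vanishes if $\alpha\neq\beta$.

The $v_\alpha$-dimensional components of $V_\alpha\times_YV_\alpha$ are the graphs $[g]$ for $g\in G_\alpha$. So $\tG_\alpha\circ\Gamma_\alpha$ is a linear combination of these. It is unchanged by composing on the right with $P_\alpha$, and $[g]\circ P_\alpha=P_\alpha$. It is therefore a multiple of $P_\alpha$.
\end{proof}

\begin{lem}\label{triang}
The classes $\Gamma_\alpha\circ\tG_\alpha$ form a basis of $A_n(X\times_YX)$.
\end{lem}

\begin{proof}
The class $\Gamma_\alpha\circ\tG_\alpha$ has dimension $2(v_\alpha+d_\alpha)-v_\alpha=n$, so by (\ref{basis}) it is a combination of the $\Sigma_\beta$. It vanishes over $Y\setminus\overline Y_\alpha$. Hence $\Sigma_\beta$ can occur only if $\overline Y_\beta\subseteq\overline Y_\alpha$, which forces $\beta=\alpha$ or $v_\beta<v_\alpha$.

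It remains to see that $\Sigma_\alpha$ does occur. Remove the closed set $\overline Y_\alpha\setminus Y_\alpha$ from $Y$, so that $V_\alpha$ is replaced by $V_\alpha^\circ$. Then $\tG_\alpha\times_{V_\alpha}\Gamma_\alpha$ is non-empty, and by (\ref{fibdim}) its dimension is at most $v_\alpha+2d_\alpha=n$. By (C2), the intersection product is a non-zero effective $n$-cycle. Its support is finite over $X\times_YX$, so its pushforward is again non-zero and effective. The pushforward lies over $Y_\alpha$, so it is a positive multiple of $\Sigma_\alpha$.

The matrix expressing our classes in the basis (\ref{basis}) is thus triangular with non-zero diagonal entries.
\end{proof}

\begin{prop}\label{diag}
There are rational numbers $c_\alpha$ such that
$$\sum_\alpha c_\alpha\,\Gamma_\alpha\circ\tG_\alpha=\Delta_X,\qquad c_\beta\,\tG_\beta\circ\Gamma_\alpha=\begin{cases}P_\alpha&\text{if }\alpha=\beta,\\0&\text{if }\alpha\neq\beta.\end{cases}$$
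\end{prop}

\begin{proof}
By Proposition \ref{smooth}, $\Delta_X$ lies in $A_n(X\times_YX)$. So Lemma \ref{triang} provides numbers $c_\alpha$ satisfying the first identity. Compose that identity on the right with $\Gamma_\beta$. By Lemma \ref{orth},
$$\Gamma_\beta=\sum_\alpha c_\alpha\,\Gamma_\alpha\circ\tG_\alpha\circ\Gamma_\beta=c_\beta e_\beta\,\Gamma_\beta\circ P_\beta=c_\beta e_\beta\,\Gamma_\beta.$$
Since $\Gamma_\beta\neq0$, we get $c_\beta e_\beta=1$. The second identity is now Lemma \ref{orth}.
\end{proof}

\section{Mixed Hodge structures}\label{smhs}

The map $(P_\alpha)_*$ is the projection of $H^*(V_\alpha)$ onto its $G_\alpha$-invariants, and $(\tG_\alpha)_*$ takes values in these invariants. By (C3) and Proposition \ref{diag}, the maps $(\Gamma_\alpha)_*$ add up to an isomorphism of mixed Hodge structures
\begin{equation}\label{iso}
\bigoplus_\alpha H^{k-2d_\alpha}(V_\alpha)^{G_\alpha}(-d_\alpha)\;\cong\;H^k((S^{[n]})^\tau),
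\end{equation}
whose inverse has components $c_\alpha(\tG_\alpha)_*$.

\begin{proof}[Proof of Theorem \ref{main}]
What remains is the usual count for symmetric products \cite{Mac}. If the pair $(m,U)$ occurs $\alpha(m,U)$ times in $\alpha$, then the K\"unneth formula gives
$$H^*(V_\alpha)^{G_\alpha}\cong\bigotimes_{(m,U)}\Sym^{\alpha(m,U)}H^*(U),$$
where $\Sym$ is the graded symmetric power. Summing (\ref{iso}) over all $n$, we obtain
$$\bigoplus_{n\geq0}H^*((S^{[n]})^\tau)\cong\Sym\Big(\bigoplus_{m\geq1}H^{*-2d_m}(T_m)(-d_m)\Big),$$
where the $m$th summand on the right has degree $m$ for the grading by $n$.

Pass to the associated graded of the weight and Hodge filtrations. Each basis vector of $Gr_F^iGr^W_{i+j}H^k(T_m;\C)$ gives a free generator, which is counted by the monomial
$$\mu=x^{i+d_m}y^{j+d_m}t^{k+2d_m}u^m.$$
This generator contributes $(1-\mu)^{-1}$ to the generating function if $k$ is even, and $1+\mu$ if $k$ is odd. In either case the factor is $(1-(-1)^k\mu)^{(-1)^{k+1}}$. The even values $m=2+2d_m$ have $T_m=B$, and their factors multiply to $\Phi_2(B)$. The odd values $m=1+2d_m$ have $T_m=C$, and their factors multiply to $\Phi_1(C)$.
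\end{proof}

\section{Examples}\label{sex}

Let $S_0$ be any smooth quasi-projective surface, and let $\tau$ exchange the two halves of $S=S_0\sqcup S_0$. Then $B=S_0$, $C=\emptyset$ and $(S^{[2n]})^\tau\cong S_0^{[n]}$. Theorem \ref{main} becomes
$$\sum_{n=0}^\infty u^{2n}MH(S_0^{[n]})=\Phi_2(S_0),$$
which is the formula of G\"ottsche-Soergel \cite{GS}.

For an example with branching, suppose that $B$ and $C$ are connected and non-empty, and take $n=3$. The types are $(1,1,1)$, $(2,1)$ and $(3)$, with $d_\alpha=0$, $0$ and $1$ respectively. So (\ref{iso}) reads
$$H^k((S^{[3]})^\tau)\cong H^k(C^{(3)})\oplus H^k(B\times C)\oplus H^{k-2}(C)(-1).$$

\begin{thebibliography}{dCM2}

\bibitem[Ba]{Ba} Baird, Thomas John. ``Cohomology of fixed point sets of anti-symplectic involutions in the Hilbert scheme of points on a surface.'' arXiv:2311.16287 (2023).

\bibitem[Be]{Be} Beauville, Arnaud. ``Vari\'et\'es K\"ahleriennes dont la premi\`ere classe de Chern est nulle.'' Journal of Differential Geometry 18 (1983): 755--782.

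\bibitem[Br]{Br} Brian\c con, Jo\"el. ``Description de $\mathrm{Hilb}^n\,\C\{x,y\}$.'' Inventiones Mathematicae 41 (1977): 45--89.

\bibitem[CG]{CG} Chriss, Neil, and Victor Ginzburg. Representation theory and complex geometry. Birkh\"auser, 1997.

\bibitem[CH]{CH} Corti, Alessio, and Masaki Hanamura. ``Motivic decomposition and intersection Chow groups, I.'' Duke Mathematical Journal 103 (2000): 459--522.

\bibitem[dCM1]{dCM1} de Cataldo, Mark Andrea, and Luca Migliorini. ``The Chow groups and the motive of the Hilbert scheme of points on a surface.'' Journal of Algebra 251 (2002): 824--848.

\bibitem[dCM2]{dCM2} de Cataldo, Mark Andrea, and Luca Migliorini. ``The Chow motive of semismall resolutions.'' Mathematical Research Letters 11 (2004): 151--170. We refer to the version arXiv:math/0204067, which has an appendix with Takuro Mochizuki.

\bibitem[ES1]{ES1} Ellingsrud, Geir, and Stein Arild Str\o mme. ``On the homology of the Hilbert scheme of points in the plane.'' Inventiones Mathematicae 87 (1987): 343--352.

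\bibitem[ES2]{ES2} Ellingsrud, Geir, and Stein Arild Str\o mme. ``An intersection number for the punctual Hilbert scheme of a surface.'' Transactions of the American Mathematical Society 350 (1998): 2547--2552.

\bibitem[Fo]{Fo} Fogarty, John. ``Algebraic families on an algebraic surface.'' American Journal of Mathematics 90 (1968): 511--521.

\bibitem[Fu]{Fu} Fulton, William. Intersection theory. Second edition. Springer, 1998.

\bibitem[Ga]{Ga} Gao, Shuo. ``Total cohomology of Hilbert schemes of orbisurfaces I: Reduction to stacky loci.'' arXiv:2610.15688 (2026).

\bibitem[GS]{GS} G\"ottsche, Lothar, and Wolfgang Soergel. ``Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces.'' Mathematische Annalen 296 (1993): 235--245.

\bibitem[Mac]{Mac} Macdonald, Ian G. ``The Poincar\'e polynomial of a symmetric product.'' Proceedings of the Cambridge Philosophical Society 58 (1962): 563--568.

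\bibitem[Mo]{Mo} Mochizuki, Takuro. ``The geometry of the parabolic Hilbert schemes.'' arXiv:math/0210210 (2002).

\bibitem[N]{N} Nakajima, Hiraku. Lectures on Hilbert schemes of points on surfaces. University Lecture Series 18. American Mathematical Society, 1999.

\bibitem[PS]{PS} Peters, Chris, and Joseph Steenbrink. Mixed Hodge structures. Springer, 2008.

\end{thebibliography}
\end{document}
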